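\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost Gorenstein rings and invertible ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Matsuoka, and Phuong proved that, for a one-dimensional
Cohen--Macaulay local ring $(R,\m)$, the algebra $B=\m:\m$ is Gorenstein
exactly when $R$ is almost Gorenstein of maximal embedding dimension.
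A short proof is given, from their original definition and with no further
hypothesis on $R$. The canonical module of $B$ is a product of two ideals,
and each of the two conditions on $R$ says that one of the factors is
invertible. Their theorem on the idealization of $\m$ follows by the same
method.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The subject of this paper is the theorem of S. Goto, N. Matsuoka, and
T. T. Phuong \cite{GMP} on the endomorphism algebra of the maximal ideal of
a one-dimensional Cohen--Macaulay local ring. For analytically unramified
rings the statement goes back to V. Barucci and R. Fr\"oberg
\cite[Proposition 25]{BF}. Our purpose is to simplify the proof of the
general case.

We first recall the terminology. Let $(R,\m)$ be a one-dimensional
Cohen--Macaulay local ring, of embedding dimension $v(R)$, multiplicity
$e(R)$, and type $\rmr(R)=\ell_R(\Ext^1_R(R/\m,R))$. The Hilbert coefficients
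of an $\m$--primary ideal $J$ are determined by
$$\ell_R(R/J^n)=n\,\rme_0(J)-\rme_1(J)\qquad (n\gg0).$$
A {\it canonical ideal} is a proper ideal which is a canonical module of $R$.
Being faithful, it is $\m$--primary.

\begin{defn*}[{\cite[Definition 3.1]{GMP}}]
The ring $R$ is {\it almost Gorenstein} if $\rme_1(I)\le\rmr(R)$ for some
canonical ideal $I$.
\end{defn*}

\begin{thm*}[Theorem \ref{main}; {\cite[Theorem 5.1]{GMP}}]
The algebra $B=\m:\m$ is Gorenstein if and only if $R$ is almost Gorenstein
and $v(R)=e(R)$.
\end{thm*}

Here is the idea. Unless $R$ is a discrete valuation ring, a canonical ideal
$I$ gives the canonical module $\m\cdot IB$ of $B$. A product of ideals is
invertible exactly when both factors are, and two length counts show that,
over $B$,
\begin{align*}
\m \text{ is invertible}&\iff v(R)=e(R),\\
IB \text{ is invertible}&\iff \rme_1(I)\le \rmr(R).
\end{align*}
This proves both implications at once. The second count works because $I^2$
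is already an ideal of $B$ when $R$ is not Gorenstein.

Let us compare this with earlier proofs. The one in \cite{GMP} makes the
residue field algebraically closed, chooses a canonical module $K$ lying
between $R$ and its integral closure, and compares composition series over
$R$ and over $B$. The closest work to ours is that of D'Anna and Strazzanti
\cite[Proposition 3.2]{DS}, who obtained a simpler proof from a description
of the canonical module of $B$; the formula $K:B=\m K$ is in their paper.
They take the inclusion $\m K\subseteq\m$ as the definition of an almost
Gorenstein ring. To reach the theorem above from there, one also needs the
equivalence of the two definitions \cite[Theorem 3.11]{GMP}, whose proof uses
the equality case of Northcott's inequality, a characterization of Gorenstein
rings, and a theorem of Corso and Polini \cite{CP}. Since $K$ may fail to
exist over a finite residue field, one must moreover carry the Gorenstein and
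almost Gorenstein properties through an extension of that field. All of these
steps are absent from the proof below, which uses neither $K$ nor the integral
closure. The theorem has also been recovered from more general results on
$I$--Ulrich modules, by Dao, Maitra, and Sridhar \cite[Section 7]{DMS}, and on
categories of reflexive modules, by Endo and Goto \cite[Corollary 3.4]{EG}
following Kobayashi \cite{K}. We need no such theory.

The paper is arranged as follows. Section 2 collects the classical facts that
we quote and carries out the two length counts. Section 3 characterizes almost
Gorenstein rings by the invertibility of $IB$. This criterion is known in
equivalent forms (\cite[Theorem 2.14]{K}, \cite{DMS}, \cite[Section 2]{IK});
our contribution is its direct derivation from $\rme_1(I)$, and the resulting
proof of the theorem, which is completed in Section 4. In Section 5 the same
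criterion yields the other principal result of \cite{GMP}, namely that
$R\ltimes\m$ is almost Gorenstein if and only if $R$ is.

Throughout, $(R,\m)$ is as above and $\rmQ(R)$ is its total ring of fractions.
A fractional ideal is a finitely generated $R$--submodule of $\rmQ(R)$
containing a non-zerodivisor. For fractional ideals $X,Y$ we write
$X:Y=\{z\in\rmQ(R)\mid zY\subseteq X\}\cong\Hom_R(Y,X)$. We always put
$B=\m:\m$, and a hat denotes $\m$--adic completion.

\section{Hilbert coefficients and invertible ideals}

We use the following standard properties of canonical modules (see also
\cite[Section 3.3]{BH}).

\begin{fact}[Herzog--Kunz]\label{HK}\mbox{}
\begin{enumerate}[{\rm (1)}]
\item (\cite[Satz 6.1]{HK}) If $I$ is a canonical ideal, then $I:I=R$ and
$I:(I:X)=X$ for all fractional ideals $X$.
\item (\cite[S\"atze 5.9, 5.12]{HK}) Let $I$ be a canonical ideal and $T$ an
extension ring of $R$ which is finitely generated and torsion-free as an
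$R$--module. Then $\Hom_R(T,I)$ localizes to the canonical module at every
maximal ideal of $T$. It is locally free of rank one over $T$ if and only if
$T$ is Gorenstein.
\item (\cite[Satz 6.21]{HK}) A canonical ideal exists if and only if
$\rmQ(\widehat R)$ is Gorenstein.
\end{enumerate}
\end{fact}

The ring $B$ is module-finite over $R$, hence semilocal, and $\m$ is an ideal
of $B$. Let $X,Y$ be fractional ideals which are $B$--modules. We call $X$
{\it invertible} if it is so over $B$, that is, if $XZ=B$ for some fractional
ideal $Z$. This is equivalent to $X(B:X)=B$, to $X$ being locally free of rank
one over $B$, and, since $B$ is semilocal, to $X\cong B$. Directly from the
definition,
\begin{equation}\label{prod}
XY\text{ is invertible}\iff X\text{ and }Y\text{ are invertible}.\tag{$*$}
\end{equation}

The next observation goes back to Bass \cite{Ba}; for canonical ideals compare
\cite[Remark 2.1]{DS}.

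\begin{lem}\label{dual}
If $X$ is a non-principal fractional ideal of $R$, then $R:X=\m:X$. In
particular, if $R$ is not a discrete valuation ring, then $B=R:\m$ and
$\ell_R(B/R)=\rmr(R)$.
\end{lem}

\begin{proof}
If $zX\subseteq R$ and $zX\not\subseteq\m$, then $zX=R$, so $X=z^{-1}R$ is
principal. For the second assertion take $X=\m$, and apply $\Hom_R(-,R)$ to
$0\to\m\to R\to R/\m\to0$ to get $(R:\m)/R\cong\Ext^1_R(R/\m,R)$.
\end{proof}

We now make the two length counts. The first is well known (\cite{L,S}), and
the second is a variant of the usual proof of Northcott's inequality \cite{N}.

\begin{prop}\label{count}\mbox{}
\begin{enumerate}[{\rm (1)}]
\item $v(R)=e(R)$ if and only if $\m$ is invertible.
\item Let $J$ be an $\m$--primary ideal such that $J^nB=J^n$ for $n\gg0$. Then
$\rme_1(J)\le\ell_R(B/R)$ if and only if $JB$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ be an indeterminate. The faithfully flat extension
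$R\to R[t]_{\m R[t]}$ preserves lengths and commutes with products and colons
of fractional ideals. It therefore affects neither the numbers in the
statement nor the validity of an equation $X(B:X)=B$, and we may assume that
$R/\m$ is infinite. Every $\m$--primary ideal $J$ then has a principal
reduction: there is a non-zerodivisor $a\in J$ with $J^{n+1}=aJ^n$ for
$n\gg0$, and $\rme_0(J)=\ell_R(R/aR)$ (\cite[Sections 4.6, 4.7]{BH}). If $JB$
is invertible, we can cancel $(JB)^n$ from $(JB)^{n+1}=a(JB)^n$. Thus $JB$ is
invertible if and only if $JB=aB$.

(1) Take $J=\m$. Since $aR/a\m\cong R/\m$, we have
$$e(R)=\ell_R(R/aR)=\ell_R(\m/a\m)=v(R)+\ell_R(\m^2/a\m).$$
So $v(R)=e(R)$ means $\m^2\subseteq a\m$, that is, $a^{-1}\m\subseteq B$. As
$aB\subseteq\m$, this says $\m=aB$.

(2) For $n\gg0$ we have $a^nR\subseteq a^nB\subseteq J^n$, whence
$$\rme_1(J)=\ell_R(R/a^nR)-\ell_R(R/J^n)=\ell_R(B/R)+\ell_R(J^n/a^nB).$$
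So $\rme_1(J)\le\ell_R(B/R)$ means $(JB)^n=a^nB$. This equality holds if
$JB=aB$, and conversely it makes $JB$ invertible by \eqref{prod}.
\end{proof}

\section{A characterization of almost Gorenstein rings}

Proposition \ref{count} (2) applies to canonical ideals as follows.

\begin{thm}\label{crit}
For a canonical ideal $I$ of $R$, the conditions below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $R$ is almost Gorenstein.
\item $\rme_1(I)\le\rmr(R)$.
\item $IB$ is invertible.
\end{enumerate}
\end{thm}

\begin{proof}
Any two canonical ideals differ by a unit factor of $\rmQ(R)$, so (3) does not
depend on $I$, and it suffices to prove (2) $\Leftrightarrow$ (3). If $I$ is
principal, then $\rme_1(I)=0$ and both conditions hold. Otherwise $R$ is not a
discrete valuation ring, and Fact \ref{HK} (1) and Lemma \ref{dual} give
$$I^2=I:(I:I^2)=I:(R:I)=I:(\m:I).$$
The right-hand side is a $B$--module, because $\m$ is. Hence $I^nB=I^n$ for
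all $n\ge2$. Since $\ell_R(B/R)=\rmr(R)$, Proposition \ref{count} (2) finishes
the proof.
\end{proof}

\section{The Gorenstein property of the algebra $\m:\m$}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 5.1]{GMP}}]\label{main}
For every one-dimensional Cohen--Macaulay local ring $(R,\m)$, the conditions
below are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $B=\m:\m$ is Gorenstein.
\item $R$ is almost Gorenstein and $v(R)=e(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
A discrete valuation ring satisfies both conditions, so we exclude this case.

Each condition provides a canonical ideal $I$ of $R$. For (2) this is part of
the definition. Under (1), the ring $\widehat B$ is Gorenstein, being the
product of the completions of $B$ at its maximal ideals. A non-zerodivisor
$x\in\m$ satisfies $xB\subseteq R$, so
$\rmQ(\widehat R)=\widehat R[1/x]=\widehat B[1/x]$ is Gorenstein and
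Fact \ref{HK} (3) applies.

By Lemma \ref{dual} and Fact \ref{HK} (1) we have
$B=R:\m=(I:I):\m=I:\m I$, and therefore
$$I:B=\m I=\m\cdot IB.$$
By Fact \ref{HK} (2) and \eqref{prod}, the ring $B$ is Gorenstein if and only
if both $\m$ and $IB$ are invertible. By Proposition \ref{count} (1) and
Theorem \ref{crit}, this is condition (2).
\end{proof}

Either factor can be the only one that fails to be invertible, even for the
same ring $B$.

\begin{ex}
Let $k$ be a field. Both rings below have $B=k[[t^3,t^4,t^5]]$, over which
$B+tB$ is not invertible.
\begin{enumerate}[{\rm (1)}]
\item For $R=k[[t^3,t^4]]$ and its canonical ideal $I=(t^3)$, we have
$\m=t^3(B+tB)$ and $IB=t^3B$.
\item For $R=k[[t^3,t^7,t^8]]$ and its canonical ideal $I=(t^6,t^7)$
(\cite[Example 4.3]{GMP}), we have $\m=t^3B$ and $IB=t^6(B+tB)$.
\end{enumerate}
\end{ex}

\section{Idealization of the maximal ideal}

We end with a second application of Theorem \ref{crit}. The description of the
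canonical module of an idealization used in the proof is standard (see, for
instance, \cite{IK}).

\begin{thm}[{\cite[Theorem 6.5]{GMP}}]
The idealization $A=R\ltimes\m$ is almost Gorenstein if and only if $R$ is.
Moreover $v(A)=2v(R)$.
\end{thm}

\begin{proof}
Adjoin $\eps$ with $\eps^2=0$, and write $X[\eps]=X\oplus X\eps$. Then
$A=R\oplus\m\eps$ is a one-dimensional Cohen--Macaulay local ring with maximal
ideal $\n=\m[\eps]$, and
$$\rmQ(A)=\rmQ(R)[\eps],\qquad \n:\n=B[\eps],\qquad \n^2=\m^2[\eps].$$
The last equality gives $v(A)=2v(R)$. Likewise
$\rmQ(\widehat A)=\rmQ(\widehat R)[\eps]$. This ring is Gorenstein exactly
when $\rmQ(\widehat R)$ is, because
$\operatorname{Soc}(C[\eps])=\operatorname{Soc}(C)\eps$ for an Artinian local
ring $C$. By Fact \ref{HK} (3), we may thus assume that $R$ has a canonical
ideal $I$.

Put $L=(I:\m)\oplus I\eps$. Sending $u\in L$ to the map which takes $w\in A$ to
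the coefficient of $\eps$ in $uw$ gives an $A$--isomorphism
$L\cong\Hom_R(A,I)$. By Fact \ref{HK} (2), a suitable multiple of $L$ is a
canonical ideal of $A$. Since $I\subseteq I:\m$, we have
$$L\cdot(\n:\n)=M[\eps],\qquad\text{where } M=(I:\m)B.$$
Theorem \ref{crit}, applied to $A$, shows that $A$ is almost Gorenstein if and
only if $M[\eps]\cong B[\eps]$ as $B[\eps]$--modules. Reducing modulo $\eps$ in
one direction and extending scalars in the other, we see that this is
equivalent to $M\cong B$.

By Theorem \ref{crit}, applied to $R$, it remains to check that $M\cong IB$.
This is clear for a discrete valuation ring. Otherwise $B\ne R$ by
Lemma \ref{dual}, so $R:B$ is a proper ideal containing $\m$. Hence
$I:IB=R:B=\m$. Fact \ref{HK} (1) now gives $IB=I:\m$, and so $M=IB$.
\end{proof}

\end{document}
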